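\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{\bf Syzygies of curves with a special pencil:\\
Betti numbers of the general $k$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-30pt}
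\begin{abstract}
We determine all graded Betti numbers of a general $k$-gonal curve of genus $g$, embedded by a complete linear series of sufficiently large degree, for every $g$ and $k$. These numbers are governed by the secant planes of the canonical series, which on a $k$-gonal curve move in families of excess dimension. We remove the excess by replacing symmetric products of the curve with Quot schemes on $\PP^1$, and prove a vanishing theorem showing that the replacement does not change the answer. Localization then yields an explicit sum of binomial coefficients. As an application, we find the exact range in which all linear syzygies of the curve come from the scroll swept out by its pencil. In even genus, the first additional syzygies are counted by Dyck paths of height at most $k-2$.
\end{abstract}

\section{Introduction: Betti tables of curves of large degree}

The minimal free resolution of an embedded curve records which special linear series the curve carries. One may ask which of its terms are nonzero, and one may ask for their ranks. For curves of large degree the first question has been answered. This paper concerns the second.

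Let $C$ be a smooth complex projective curve of genus $g\geq 2$, embedded in $\PP^r$ by the complete series of a line bundle $L$ of large degree, so that $r=\deg L-g$. Write $b_{p,q}=\dim K_{p,q}(C,L)$ for its graded Betti numbers. Apart from $b_{0,0}=1$, only the rows $q=1,2$ are nonzero, and the Hilbert function gives
\begin{equation}\label{hilb}
b_{p+1,1}-b_{p,2}=(p+1)\binom{r}{p+2}-g\binom{r-1}{p}.
\end{equation}
By Green \cite{G}, $b_{p,2}=0$ unless $r-g\leq p\leq r-1$. The whole table is therefore determined by the $g$ numbers
\[
b_{p,2},\qquad p=r-1-d,\qquad 0\leq d\leq g-1.
\]
Ein and Lazarsfeld \cite{EL} proved that the row $q=1$ ends at $p=r-k$, where $k$ is the gonality of $C$, and that the numbers above are eventually polynomial in the degree. Lee, Li and Park \cite{LLP} recently computed the Betti numbers of a general curve of large degree.

For curves of smaller gonality less is known. A pencil of degree $k$ places $C$ on a rational normal scroll, whose syzygies are among those of $C$; see Schreyer \cite{S}. For hyperelliptic curves this classically leads to the full resolution. For the general curve of non-maximal gonality $k$, Kemeny \cite{K} showed that the scroll accounts for the last entry $b_{r-k,1}$. To our knowledge, the rest of the table has not been determined for arbitrary $k$.

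The difficulty is one of excess dimension. The number $b_{r-1-d,2}$ is controlled by the evaluation map
\begin{equation}\label{ev}
H^0(K_C)\otimes\OO_{C_d}\longrightarrow K_C^{[d]}
\end{equation}
to the secant bundle of $K_C$ on the symmetric product $C_d$. This map drops rank along the $d$-secant $(d-2)$-planes of the canonical series, a locus of expected codimension $g-d+1$. When that is the actual codimension, the Buchsbaum--Rim complex resolves the kernel. On a $k$-gonal curve, however, the locus includes all divisors containing a member of the pencil, and these have codimension $k-1$. The Buchsbaum--Rim complex is then not exact for $k\leq d\leq g-k+1$.

In this work we compute the entire table for the general $k$-gonal curve. Throughout, $f\colon C\to\PP^1$ is a general cover of degree $k\geq2$, and $L$ is {\it any} line bundle of sufficiently large degree. We do not make the bound on the degree effective.

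\subsection{Roadmap}

Our main result is the following formula. Given $p$, define integers $a_{j,c}$ by
\[
\sum_c a_{0,c}z^c=1+z,\qquad
\sum_c a_{j,c}z^c=(1+z)^2\sum_{e=0}^{j-1}\binom{j-1}{e}\binom{p+j-e}{j}z^e\quad(j\geq1).
\]

\begin{thm}\label{main}
Let $f\colon C\to\PP^1$ be a general cover of degree $k\geq2$ and genus $g\geq2$, and let $\deg L\gg0$. For $0\leq d\leq g-1$ and $p=r-1-d$,
\[
b_{p,2}=\sum_{j=0}^{\lfloor d/k\rfloor}\sum_{c=0}^{j+1}a_{j,c}
\sum_{i=i_0}^{g}(-1)^{i-i_0}\binom{g}{i}\binom{i+2j-c-1}{d+jk}\binom{r+1-j(k-2)-c-i}{d-jk},
\]
where $i_0=d+j(k-2)+c+1$.
\end{thm}

Terms with $j\geq1$ occur only when $k\leq d\leq g-k+1$. In particular, if $2k\geq g+2$, so that $C$ is general in moduli, only $j=0$ contributes.

In Section~\ref{cohom} we express the class of the kernel of \eqref{ev} in terms of a smooth variety of two-step flags of subsheaves on $\PP^1$ (Theorem~\ref{class}). The main step is a vanishing theorem for a birational modification of $C_d$. In Section~\ref{enum} we evaluate the resulting Euler characteristics and prove Theorem~\ref{main}.

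In Section~\ref{scroll} we compare $C$ with the scroll $\Sigma\subset\PP^r$ swept out by the spans of the fibers of $f$. It has degree $r+1-k$, so the Eagon--Northcott complex gives $b_{r-d,1}(\Sigma)=(r-d)\binom{r+1-k}{d-k}$, which is zero for $d<k$. Let $\rho=2d-g-2$ be the Brill--Noether number of a $g^1_d$.

\begin{thm}\label{linear}
Under the same hypotheses, let $1\leq d\leq g-1$, and write
\[
b_{r-d,1}=(r-d)\binom{r+1-k}{d-k}+\varepsilon_d(r).
\]
If $\rho<0$ or $k=2$, then $\varepsilon_d=0$. If $\rho\geq0$ and $k\geq3$, then $\varepsilon_d$ is a polynomial in $r$ of degree exactly $\rho+1$. If $\rho=0$, then $\varepsilon_d(r)/(r-d)$ is the number of Dyck paths with $g$ steps and height at most $k-2$.
\end{thm}

The case $d=k$, $\rho<0$ is Kemeny's result.

\section{Cohomological study}\label{cohom}

Fix $1\leq d\leq g-1$, and let $M$ be the kernel of \eqref{ev}. Put $J=\Pic^d(C)$. Let $\mathcal P$ be the Poincar\'e bundle normalized at a point of $C$, and let
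\[
E=(f\times1)_*\mathcal P,
\]
a bundle of rank $k$ on $\PP^1\times J$. We write $\pi$ for any projection with fiber this $\PP^1$, put $\omega=\OO_{\PP^1}(-2)$, and omit pullbacks from the notation. Let $E_i\in K(J)$ be the class of $R\pi_*E(i)$.

The variety $C_d$ parametrizes subsheaves of $E$ of rank $1$ and degree $0$. Write the universal one as $x^{-1}\to E$, where $x$ is a line bundle on $C_d$. Then $x$ is ample, and the universal divisor $\cD$ satisfies $\OO(\cD)=\mathcal P\otimes x$. Transposing gives an exact sequence
\begin{equation}\label{K0}
0\to\cK_0\to E^\vee\xrightarrow{\ s\ }x\to x|_Z\to0
\end{equation}
on $\PP^1\times C_d$. The zero scheme $Z$ represents pairs $(t,D)$ with $D\geq f^*t$. Thus $Z\cong\PP^1\times C_{d-k}$, and $Z$ is empty if $d<k$.

Let $q\colon Y\to C_d$ parametrize flags of subsheaves $x^{-1}\subset G\subset E$, with $G$ of rank $2$ and degree $0$. Then $\det G$ is the pullback of a line bundle $\ell$ on $Y$.

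\begin{thm}\label{class}
In the Grothendieck group of $C_d$,
\[
[M]=1-x^{-1}E_0^\vee+[\pi_*(\omega|_Z)]+x^{-2}[Rq_*\ell^{-1}].
\]
\end{thm}

Let $\Coh$ denote the stack of coherent sheaves on $\PP^1$. We will use three known facts.
\begin{itemize}
\item {\bf F1.} (H.~Larson \cite{La}; see also the proof of \cite[Cor.~1.3]{LLV}.) For a general cover $f$, the morphism $J\to\Coh$ defined by $E$ is smooth. A vector bundle of the appropriate rank and degree is in its image if and only if $h^1$ of its endomorphism bundle is at most $g$.
\item {\bf F2.} The stack $\Coh$ is smooth, and in positive rank the balanced vector bundles are dense in it. The morphism sending an exact sequence $0\to F'\to F\to F''\to0$ to $(F',F'')$ is smooth of relative dimension $-\chi(F'',F')$; see \cite[\S3]{GHS}.
\item {\bf F3.} \cite[Thm.~A2.10]{E} Let $\cV\to\cB$ be a map of bundles of ranks $v\geq b$ on a smooth variety, surjective outside codimension $v-b+1$. Its kernel has a finite left resolution with terms $\bigwedge^{b+1+i}\cV\otimes\Sym^i\cB^\vee\otimes\det\cB^\vee$, $i\geq0$.
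\end{itemize}

Consider any scheme of flags of subsheaves of $E$, or of $E^\vee$, with subquotients $F_1,F_2,\dots$ of fixed ranks and degrees. By F1 and F2, the morphism $(F_1,F_2,\dots)$ to a product of copies of $\Coh$ is smooth. So the scheme is empty or smooth of dimension $g+\sum_{i<j}\chi(F_i,F_j)$. At the general point of each component, every $F_i$ of positive rank is a balanced bundle. In particular, $Y$ is empty or smooth of dimension $2d-g-1$. Such spaces go back to Laumon \cite{Lau}; F.~Lin \cite{Li} has used them to resolve splitting loci.

Our modification of $C_d$ is the scheme $X$ over $J$ of exact sequences
\[
0\to\cK\to E^\vee\to\cA\to0,
\]
with $\cA$ of rank $1$ and degree $0$. It is smooth of dimension $d$, and $\cK$ is locally free of rank $n=k-1$. The maximal minors of $\cK\to E^\vee$ define a map $E^\vee\to\det\cA$ that is nonzero on every fiber of $\pi$. This gives a projective morphism
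\[
\mu\colon X\to C_d,
\]
under which $s$ pulls back to the map of minors. It is an isomorphism over the open set $C_d^\circ=C_d\setminus\pi(Z)$. The preimage of $C_d^\circ$ is the locus where $\cA$ is locally free, which is dense, so $\mu$ is birational.

The sheaf $\cA$ is flat over $X$ and is a line bundle on the generic fiber, so it is torsion-free. Hence $\cK$ is the kernel of the pullback of $s$, and $(1\times\mu)_*\cK=\cK_0$. Duality for $f$ identifies $M\otimes x$ with $\pi_*(E^\vee\otimes\omega)$ on $C_d$. Since $\pi_*\omega=0$, we obtain
\begin{equation}\label{Mpush}
M\otimes x=\pi_*(\cK_0\otimes\omega)=\mu_*\pi_*(\cK\otimes\omega).
\end{equation}

We must control the higher direct images in \eqref{Mpush}. We start with a statement about invariant subspaces. The exchange of adjacent weights in its proof is a device of Demazure \cite{D}, applied in a similar setting by Broer \cite{B}.

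\begin{lem}\label{springer}
Let $V$ be a finite-dimensional vector space. Let $\fG$ be the variety of pairs $(A,S)$, with $A\in\End V$ and $S\subset V$ an $A$-invariant subspace of codimension $N$. Denote the tautological bundles by $S$ and $T=V/S$. Then
\[
H^i\bigl(\fG,\textstyle\bigwedge^bS\otimes T^{\otimes c}\bigr)=0\quad\text{for all }i>0\text{ and }b,c\geq0.
\]
\end{lem}

\begin{proof}
Let $\fF$ parametrize an endomorphism together with an invariant complete flag $V=V_0\supset V_1\supset\cdots$. Setting $S=V_N$ defines a projective, generically finite surjection $\nu\colon\fF\to\fG$ of smooth varieties. The trace splits $\OO_\fG\to R\nu_*\OO_\fF$, so it suffices to prove the vanishing on $\fF$.

Put $L_a=V_{a-1}/V_a$ and $L^\lambda=\bigotimes L_a^{\lambda_a}$. The canonical bundle of $\fF$ is trivial, and $\fF$ is projective and generically finite over the affine space $\End V$. If $\lambda$ is nonincreasing, then $L^\lambda$ is globally generated. It therefore has no higher cohomology, by relative Kawamata--Viehweg vanishing.

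Let $\fF_a$ be the variety obtained by omitting $V_a$ from the flag, and let $R=V_{a-1}/V_{a+1}$. Inside the $\PP^1$-bundle $\PP(R)$ over $\fF_a$, the variety $\fF$ is the zero divisor of a section of $\Hom(L_{a+1},L_a)$, the relative tangent bundle. Twist its ideal sequence by $L_a$ and by $L_{a+1}$. One finds that both line bundles on $\fF$ have derived pushforward $R$ to $\fF_a$. Moreover $L_a\otimes L_{a+1}=\det R$. Consequently:

\smallskip
{\it If $|\lambda_a-\lambda_{a+1}|=1$ and $F$ is a bundle pulled back from $\fF_a$, then exchanging $\lambda_a$ and $\lambda_{a+1}$ does not change the cohomology of $L^\lambda\otimes F$.}
\smallskip

Call $\lambda$ {\it admissible} if $\lambda_1\geq\dots\geq\lambda_N\geq0$ and $\lambda_a\in\{0,1\}$ for $a>N$. We claim that $L^\lambda\otimes T^{\otimes c}$ then has no higher cohomology. If $c=0$, exchanges of adjacent entries $0,1$ make $\lambda$ nonincreasing, and the claim follows.

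If $c>0$, filter one factor $T$ by $L_1,\dots,L_N$. Each graded piece is $L^{\lambda'}\otimes T^{\otimes(c-1)}$, where $\lambda'$ is obtained by adding $1$ to one of the first $N$ entries. Move that entry to the left past all entries equal to its former value. These exchanges have $a<N$, so $T$ is pulled back from $\fF_a$. They produce an admissible weight, and the claim follows by induction on $c$.

Finally, $\bigwedge^bS$ is filtered by line bundles with admissible weights.
\end{proof}

Let $H$ be the Quot scheme of length-$N$ quotient modules $T$ of $\CC[t]^n$. It is smooth of dimension $nN$. From now on, $V\subset\CC[t]^n$ is the space of vectors of degree less than $N$. It surjects onto every $T$, by Cayley--Hamilton, so we have bundles $T$ and $S=\ker(V\to T)$ on $H$.

\begin{lem}\label{quot}
We have $H^i(H,\bigwedge^bS\otimes\Sym^cT)=0$ for all $i>0$ and $b,c\geq0$.
\end{lem}

\begin{proof}
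We use the slice of block companion matrices, as in \cite{MV}. Let $e_1,\dots,e_n$ be the standard basis of $\CC[t]^n$. Let $\mathfrak s\subset\End V$ be the affine space of maps sending $t^ae_l$ to $t^{a+1}e_l$ for all $l$ and all $a<N-1$. The conjugation map $GL(V)\times\mathfrak s\to\End V$ is smooth. Indeed, its source is the open set of tuples $(A,v_1,\dots,v_n)\in\End V\times V^n$ for which the vectors $A^av_l$, $a<N$, form a basis. By flat base change and equivariance, Lemma~\ref{springer} also holds on the preimage $\fG_{\mathfrak s}$ of $\mathfrak s$.

Each $A\in\mathfrak s$ makes $V$ a quotient module of $\CC[t]^n$. This gives a morphism $\fG_{\mathfrak s}\to H$ compatible with $S$ and $T$. It has a section: if $t$ has characteristic polynomial $h$ on $T$, let $A$ be multiplication by $t$ on $V=(\CC[t]/h)^n$. So the cohomology on $H$ injects into that on $\fG_{\mathfrak s}$. Since $\Sym^cT$ is a summand of $T^{\otimes c}$, we are done.
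\end{proof}

\begin{lem}\label{vanish}
For $m\gg0$, the bundle $\cV=\pi_*\cK(m)$ on $X$ satisfies $R^i\mu_*\bigwedge^b\cV=0$ for all $i>0$ and $b\geq0$.
\end{lem}

\begin{proof}
{\it The local model.} Let $X_0$ be the total space of $T^\vee$ over $H$. Let $B_0$ be the affine space of pairs $(h,\varphi)$, with $h$ monic of degree $N$ and $\varphi\in V^\vee$. The characteristic polynomial and the inclusion $T^\vee\subset V^\vee$ define a projective morphism $\mu_0\colon X_0\to B_0$. Both varieties are smooth of dimension $(n+1)N$. By Lemma~\ref{quot},
\begin{equation}\label{model}
R^i\mu_{0*}\textstyle\bigwedge^bS=0\quad\text{for }i>0.
\end{equation}

{\it Comparison with $\mu$.} Work over a small affine neighborhood $U$ of a point of $C_d$, and trivialize $x$. For $N\gg0$ there is a subbundle $\iota\colon\OO(-N)\to E^\vee$ such that $h=s\iota$ does not vanish along $\infty\times U$. To find one, take a general section of $E^\vee(N)$ on the given fiber, extend it, and shrink $U$; this uses $k\geq2$. We may take $h$ to be monic.

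Let $\Gamma$ be the zero scheme of $h$, which is finite and flat over $U$, and put $F=E^\vee/\OO(-N)$. After shrinking $U$, identify $F|_\Gamma$ with $\OO_\Gamma^n$, and hence $\pi_*(F|_\Gamma)$ with $V\otimes\OO_U$. The map $s$ induces $\b s\colon F\to\OO_\Gamma$. Projection identifies $\ker s$ with $\ker\b s$, even after base change. Let $\varphi$ be the composite of $\b s$ with extraction of the coefficient of $t^{N-1}$. As this coefficient defines a perfect pairing on $\OO_\Gamma$, a submodule of $F|_\Gamma$ is killed by $\b s$ exactly when it is killed by $\varphi$.

We have defined a morphism $(h,\varphi)\colon U\to B_0$, and we claim that
\begin{equation}\label{cart}
\mu^{-1}(U)=U\times_{B_0}X_0.
\end{equation}
Over any $U$-scheme, the right side parametrizes subsheaves $\cK\subset F$, with flat quotient of length $N$, such that $\b s(\cK)=0$ and $\det(\cK\to F)$ cuts out $\Gamma$. A point of the left side gives such a subsheaf by projection, because $s\iota$ is then the determinant of $\cK\to F$.

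Conversely, such a subsheaf lifts uniquely to $\ker s\subset E^\vee$. The lift is injective on fibers, so has flat cokernel. Its maximal minors give a map $s'$, which we may scale so that $s'\iota=h$. Then $s-s'$ vanishes on $\OO(-N)\oplus\cK$. The quotient of $E^\vee$ by this subsheaf is killed by the nonzerodivisor $h$, so $s=s'$. This proves \eqref{cart}.

Since $\dim X=\dim U$, the local equations of the diagonal of $B_0$ form a regular sequence on the smooth variety $U\times X_0$. The square \eqref{cart} is therefore Tor-independent. By \eqref{model}, $R\mu_*\bigwedge^bS$ is the derived pullback of a sheaf on $B_0$, so it has no cohomology in positive degrees.

Finally, $\cK$ contains $hF(-N)$, and $\pi_*$ of the quotient is $S$. For $m\gg0$ we get
\[
0\to\pi_*F(m-N)\to\cV\to S\to0,
\]
where the first bundle is pulled back from $U$. The induced filtration of $\bigwedge^b\cV$ gives the result.
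\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $\nu\colon Y'\to X$ parametrize subsheaves $\eta^{-1}\subset\cK^\vee$ of rank $1$ and degree $0$. By Serre duality, $Y'$ is the scheme of invertible quotients $\eta$ of $R^1\pi_*(\cK\otimes\omega)$. The morphism $(\cK,\cA)\colon X\to\Coh\times\Coh$ is smooth. So F2 shows that $Y'$ is empty or smooth of dimension
\[
d+\chi(\cK^\vee)-1=2d-g-1,
\]
and that the preimage of $C_d^\circ$ is dense in $Y'$.

Locally on $C_d$, choose $\infty\in\PP^1$ so that $s$ does not vanish along it. The polar parts at $\infty$ give, for $m\gg0$, an exact sequence
\[
0\to\pi_*(\cK\otimes\omega)\to\cV\to\cB\to R^1\pi_*(\cK\otimes\omega)\to0,
\qquad \cB=\pi_*\bigl(\cK(m)|_{(m+2)\infty}\bigr).
\]
The bundle $\cB$ is pulled back from $C_d$, because $\cK$ agrees with the pullback of $\cK_0$ near $\infty$. The ranks of $\cV$ and $\cB$ differ by $g-d$. The cokernel is supported on $\nu(Y')$, which has codimension at least $g-d+1$. Thus on $X$ there is no excess, and F3 applies. Together with Lemma~\ref{vanish} and \eqref{Mpush}, it gives
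\begin{equation}\label{one}
R\mu_*\pi_*(\cK\otimes\omega)=M\otimes x.
\end{equation}
The case $b=1$ of Lemma~\ref{vanish}, for all $m\gg0$, gives
\begin{equation}\label{two}
R(1\times\mu)_*\cK=\cK_0.
\end{equation}

Next, $Y'$ is the zero locus of $\cV\to\eta$ in the bundle of invertible quotients of $\cB$, and it has the expected codimension. Twist its Koszul resolution by $\eta$ and push forward. The contributions are $\cB$ in degree $0$, $\cV$ in degree $-1$, and terms in degrees at most $-2$. Hence
\begin{equation}\label{three}
R\nu_*\eta=R^1\pi_*(\cK\otimes\omega).
\end{equation}
Combining \eqref{one}, \eqref{two} and \eqref{three}, and then using \eqref{K0} and Serre duality, we find
\[
\begin{split}
x[M]&=[R\pi_*(\cK_0\otimes\omega)]+[R(\mu\nu)_*\eta]\\
&=-E_0^\vee+x+x[\pi_*(\omega|_Z)]+[R(\mu\nu)_*\eta].
\end{split}
\]

It remains to replace $Y'$ by $Y$. If $k=2$, both are empty, since $E$ has negative degree on fibers. Otherwise they are birational over $C_d$. Indeed, over $C_d^\circ$ both parametrize rank-one, degree-zero subsheaves of $E/x^{-1}=\cK^\vee$, and this locus is dense in each.

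Let $P$ be the projective $J$-scheme of rank-one, degree-zero subsheaves of $\bigwedge^2E$. The inclusion $\ell\subset\bigwedge^2E$ defines a morphism $Y\to P$. On $X$, contraction with $s$ is a map $\bigwedge^2E^\vee\to\cK\otimes x$, surjective wherever $s\neq0$. Its transpose gives a fiberwise nonzero map $x^{-1}\eta^{-1}\to\bigwedge^2E$, and so a morphism $Y'\to P$. The two morphisms agree over $C_d^\circ$. On a common resolution of $Y$ and $Y'$ we therefore have $\eta=x^{-1}\ell^{-1}$. As $Y$ and $Y'$ are smooth, $R(\mu\nu)_*\eta=x^{-1}\otimes Rq_*\ell^{-1}$, and the theorem follows.
\end{proof}

\section{Enumerative study}\label{enum}

\subsection{From Betti numbers to Euler characteristics}

Put $p=r-1-d$. Twist \eqref{ev} by $\det L^{[d]}$ and take global sections. By the construction of Voisin \cite{V}, in the form of \cite[Lemma~1.1]{EL}, the kernel and cokernel are $K_{d,0}(C,K_C;L)$ and $K_{d-1,1}(C,K_C;L)$. By Koszul duality \cite{G}, these have dimensions $b_{p,2}$ and $b_{p+1,1}$.

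Let $\Theta$ be a theta line bundle on $J$, with class $\theta$. By \cite[Ch.~VIII, \S2]{ACGH},
\[
c_1(L^{[d]})=(p+2)c_1(x)+\theta,\qquad \ch E_i=d+ik-g+1-\theta.
\]
Fujita's vanishing theorem now shows that any fixed coherent sheaf on $C_d$, twisted by $\det L^{[d]}$, has no higher cohomology once $\deg L$ is large. Hence
\begin{equation}\label{betti}
b_{p,2}=\chi\bigl([M]\,x^{p+2}\Theta\bigr),\qquad
b_{p+1,1}=\chi\bigl(([M]-g+[K_C^{[d]}])\,x^{p+2}\Theta\bigr).
\end{equation}

For a class $F$, write $\lambda_y(F)=\sum y^i\bigwedge^iF$. Let $A,B$ be bundles on $J$ with $\ch(A-B)=e-g+1-\theta$. Let $x^{-1}$ be the tautological bundle on the bundle $\PP(A)$ of lines. For any Laurent polynomial $\phi$, the projective bundle formula says that the pushforward of $\phi(x)\lambda_{-1/x}(B^\vee)$ to $J$ has Chern character
\begin{equation}\label{push}
\Res_{x=1}\frac{\phi(x)}{\ch\lambda_{-1/x}(A^\vee-B^\vee)}\frac{dx}{x}
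=\Res_{x=1}\frac{\phi(x)\exp\bigl(\theta/(x-1)\bigr)}{(1-1/x)^{e-g+1}}\frac{dx}{x}.
\end{equation}
Inside residues, $x$ is a variable. Set
\[
P_e(\alpha)=\Res_{x=1}\frac{x^\alpha}{(1-1/x)^{e+1}}\frac{dx}{x}.
\]
This is $\chi(\PP^e,\OO(\alpha))$ for $e\geq0$, and it is zero for $e<0$.

If $A\to B$ represents $R\pi_*E$, then $C_d$ is the zero locus of $x^{-1}\to B$ in $\PP(A)$, of the expected codimension. Using \eqref{push} and $\int_J\theta^g=g!$, we get
\[
\chi(C_d,x^\alpha\Theta)=P_d(\alpha),\qquad
\chi(C_d,x^\alpha\Theta E_0^\vee)=(d-g+1)P_d(\alpha)+gP_{d-1}(\alpha).
\]
The pullback of $x$ to $Z=\PP^1\times C_{d-k}$ is $\OO(1)\boxtimes x$, so
\[
\chi(Z,\omega\,x^{p+2}\Theta)=(p+1)P_{d-k}(p+2).
\]
Finally, for every integer $p\geq0$, define
\[
I(p)=\chi(Y,x^p\ell^{-1}\Theta).
\]
Theorem~\ref{class}, \eqref{betti} and the identity $P_{d-1}(\alpha)=P_d(\alpha)-P_d(\alpha-1)$ give
\begin{equation}\label{assemble}
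b_{p,2}=P_d(p+2)-(d+1)P_d(p+1)+gP_d(p)+(p+1)P_{d-k}(p+2)+I(p).
\end{equation}

\subsection{Localization on the Quot scheme}

For a Laurent polynomial $\phi(x_1,x_2)$ and $j\in\mathbb Z$, put
\[
\langle\phi\rangle_j=\Res_{x_1=1}\Res_{x_2=1}
\frac{\phi\cdot\bigl(1-1/(x_1x_2)\bigr)^g}{(1-1/x_1)^{d-jk+1}(1-1/x_2)^{d+jk+1}}\,\frac{dx_2}{x_2}\frac{dx_1}{x_1}.
\]
This vanishes for $|j|k>d$. On monomials,
\begin{equation}\label{monomial}
\langle x_1^\alpha x_2^\beta\rangle_j=\sum_{i=0}^g(-1)^i\binom giP_{d-jk}(\alpha-i)P_{d+jk}(\beta-i).
\end{equation}

\begin{lem}\label{local}
For every $p\geq0$,
\[
I(p)=-\frac12\sum_{j\in\mathbb Z}\Bigl\langle(x_1-x_2)^2\Bigl(\frac{x_1}{x_2}\Bigr)^{2j}
[t^p](1-tx_1)^{-1-j}(1-tx_2)^{-1+j}\Bigr\rangle_j.
\]
\end{lem}

The method of comparing a Quot scheme with products of projective spaces, and summing over the degrees of the summands, follows \cite{BCK,MO,OS}.

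\begin{proof}
Let $Q$ be the scheme over $J$ of subsheaves $G\subset E$ of rank $2$ and degree $0$. By Section~\ref{cohom}, it is empty or smooth of dimension $2d-g-2$. Represent $R\pi_*G$ by a map of bundles $A\to B$, whose ranks differ by $2$. Then $Y\subset\PP(A)$ is the zero locus of $x^{-1}\to B$, of the expected codimension. Its Koszul resolution gives
\begin{equation}\label{IQ}
I(p)=\chi\bigl(Q,\Sym^p[R\pi_*G]^\vee\cdot\ell^{-1}\Theta\bigr).
\end{equation}

For $N\gg0$, the dual of the standard resolution of $E^\vee(N)$ by its global sections is an exact sequence
\[
0\to E\to W(N)\to W'(N+1)\to0,
\]
with $W,W'$ bundles on $J$. Let $\widetilde Q$ parametrize rank-two, degree-zero subsheaves $G\subset W(N)$. It is smooth over $J$. The subscheme $Q$ is the zero locus, of the expected codimension, of a section of $\pi_*\mathcal Hom(G,W'(N+1))$. Thus $\sum_pI(p)t^p=\chi(\widetilde Q,\Phi(G)\Theta)$, where
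\[
\Phi(G)=(\det G)^{-1}\cdot
\frac{\lambda_{-1}\bigl((\pi_*\mathcal Hom(G,W'(N+1)))^\vee\bigr)}{\lambda_{-t}([R\pi_*G]^\vee)}.
\]

For $|j|\leq N$, let
\[
\Pi_j=\PP\bigl(W\otimes H^0(\OO(N-j))\bigr)\times_J\PP\bigl(W\otimes H^0(\OO(N+j))\bigr),
\]
with hyperplane bundles $x_1,x_2$. Put $G_j=x_1^{-1}\OO(j)\oplus x_2^{-1}\OO(-j)$ and
\[
\Delta_j=\Bigl(1-\frac{x_2}{x_1}\Bigr)^{1-2j}\Bigl(1-\frac{x_1}{x_2}\Bigr)^{1+2j}
=-\frac{(x_1-x_2)^2}{x_1x_2}\Bigl(\frac{x_1}{x_2}\Bigr)^{2j}.
\]
We claim that
\begin{equation}\label{abel}
\chi(\widetilde Q,\Phi(G)\Theta)=\frac12\sum_{|j|\leq N}\chi(\Pi_j,\Phi(G_j)\Delta_j\Theta).
\end{equation}

The pushforwards to $J$ on both sides are associated to virtual representations of $GL(W)\times GL(W')$. It suffices to compare their characters. So we replace $J$ by a point and localize with respect to a maximal torus, with characters $w_\alpha$ on $W$ and $w'_\gamma$ on $W'$.

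The fixed components of $\Pi_j$ are products $\PP^{N-j}\times\PP^{N+j}$, indexed by ordered pairs $(\alpha,\beta)$. Those with $\alpha\neq\beta$ are the fixed components of $\widetilde Q$. Each of the latter occurs twice, as $(j,\alpha,\beta)$ and as $(-j,\beta,\alpha)$. The tangent class of $\widetilde Q$ is $R\Hom(G,W(N))-R\Hom(G,G)$, and that of $\Pi_j$ is $R\Hom(G_j,W(N))-2$. On a common fixed component, therefore,
\[
T_{\Pi_j}-T_{\widetilde Q}=(1-2j)\frac{x_1}{x_2}+(1+2j)\frac{x_2}{x_1}.
\]
Applying $\lambda_{-1}$ to the dual of this class gives $\Delta_j$. So these components contribute equally to the two sides of \eqref{abel}.

We must show that the components with $\alpha=\beta$ cancel. Put
\[
D(x)=\prod_\beta\Bigl(1-\frac1{w_\beta x}\Bigr),\qquad
D_1(x)=\prod_\gamma\Bigl(1-\frac1{w'_\gamma x}\Bigr).
\]
The component $(j,\alpha,\alpha)$ contributes the double residue, at $x_1=x_2=w_\alpha^{-1}$, of
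\[
\frac{\Delta_j\,D_1(x_1)^{N+2-j}D_1(x_2)^{N+2+j}\,dx_1\,dx_2}
{(1-tx_1)^{1+j}(1-tx_2)^{1-j}D(x_1)^{N+1-j}D(x_2)^{N+1+j}}.
\]
This depends on $j$ only through the factor $(u(x_1)/u(x_2))^j$, where
\[
u(x)=\frac{x^2D(x)}{(1-tx)D_1(x)}
\]
is a local coordinate at $w_\alpha^{-1}$. In the coordinates $u_i=u(x_i)$ the form is
\[
\frac{\Psi(u_1,u_2)\,du_1\,du_2}{u_1^{N+1-j}u_2^{N+1+j}},
\]
with $\Psi$ regular, independent of $j$, and zero along $u_1=u_2$. The sum of the residues over $|j|\leq N$ is $[u^{2N}]\Psi(u,u)=0$. This proves \eqref{abel}.

Now apply \eqref{push} to both factors of $\Pi_j$. The classes $A-B$ are $E_{-j}$ and $E_j$. Integration over $J$ produces
\[
\int_J\exp\Bigl(\theta+\frac\theta{x_1-1}+\frac\theta{x_2-1}\Bigr)
=\Bigl(\frac{1-1/(x_1x_2)}{(1-1/x_1)(1-1/x_2)}\Bigr)^g,
\]
and the stated formula follows.
\end{proof}

\subsection{From residues to binomial coefficients}

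\begin{proof}[Proof of Theorem~\ref{main}]
For $d=0$ both sides equal $g$, so assume $d\geq1$. Interchanging $x_1$ and $x_2$ shows that $j$ and $-j$ contribute equally in Lemma~\ref{local}. The term $j=0$ is
\[
-\tfrac12\bigl\langle(x_1-x_2)(x_1^{p+1}-x_2^{p+1})\bigr\rangle_0
=\bigl\langle x_1^{p+1}x_2-x_1^{p+2}\bigr\rangle_0.
\]
For $j\geq1$ and $p$ large,
\[
[t^p](1-tx_1)^{-1-j}(1-tx_2)^{j-1}=\sum_{e=0}^{j-1}(-1)^e\binom{j-1}e\binom{p+j-e}jx_1^{p-e}x_2^e.
\]
By \eqref{monomial} and the definition of $a_{j,c}$, we get
\begin{equation}\label{triple}
I(p)=\sum_{j=0}^{\lfloor d/k\rfloor}\sum_{c=0}^{j+1}\sum_{i=0}^g(-1)^{c+i+1}a_{j,c}\binom gi
P_{d-jk}(p+2+2j-c-i)\,P_{d+jk}(c-2j-i).
\end{equation}

Consider first the terms with $c-2j-i\geq0$. Those with $j=0$ have $(c,i)=(0,0)$, $(1,0)$ or $(1,1)$, and their sum is
\[
-P_d(p+2)+(d+1)P_d(p+1)-gP_d(p).
\]
The only other one is $(j,c,i)=(1,2,0)$. It occurs when $d\geq k$, and equals $-(p+1)P_{d-k}(p+2)$. Together these cancel the first four terms of \eqref{assemble}.

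So $b_{p,2}$ is the sum of the terms of \eqref{triple} with $c-2j-i<0$. For these,
\[
P_{d+jk}(c-2j-i)=(-1)^{d+jk}\binom{i+2j-c-1}{d+jk},
\]
which vanishes unless $i\geq i_0$. The total sign is $(-1)^{i-i_0}$. Since $p+2+d=r+1$, the factor $P_{d-jk}(p+2+2j-c-i)$ is the last binomial coefficient in the statement.
\end{proof}

\section{Linear syzygies beyond the scroll}\label{scroll}

We now prove Theorem~\ref{linear}. Push forward the restriction sequence of $K_C$ to the universal divisor and apply Serre duality. This gives $[K_C^{[d]}]-g=x^{-1}E_0^\vee-1$ on $C_d$. By \eqref{betti} and Theorem~\ref{class},
\[
b_{p+1,1}=(p+1)P_{d-k}(p+2)+I(p).
\]
The first term is the Betti number of the scroll, so
\[
\varepsilon_d(r)=I(r-1-d).
\]
The variety $Y$ is empty if $k=2$. It is also empty if $\rho<0$, because it maps to $Q$, which is empty or of dimension $\rho$. This proves the first assertion.

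Suppose that $k\geq3$ and $\rho\geq0$. Let $F$ be the balanced bundle of rank $k-2$ with $\chi(F)=d-g-1$. Then $h^0(F)=0$, and
\[
h^1\bigl(\mathcal End(\OO^2\oplus F)\bigr)=2(g+1-d)\leq g.
\]
So $Y$ is nonempty, by F1, and has dimension $\rho+1$. At a general point of any component, $E/x^{-1}$ is an extension of $F$ by $\OO$. It has a unique section up to scale, so $q\colon Y\to C_d$ is generically injective. As $x$ is ample, the polynomial $I(p)$ has degree exactly $\rho+1$.

\subsection{The case $\rho=0$}

Here $g=2d-2$ and $Q$ is finite. By \eqref{IQ}, $I(p)=(p+1)I(0)$. Apply Lemma~\ref{local} with $p=0$, in the coordinates $u_i=1-1/x_i$. The numerator vanishes to order $g+2=2d$ at the origin, so only its leading form contributes. Thus
\[
\begin{split}
I(0)&=-\frac12\sum_{j\in\mathbb Z}[u_1^{d-jk}u_2^{d+jk}](u_1-u_2)^2(u_1+u_2)^g\\
&=\sum_{j\in\mathbb Z}\biggl[\binom g{g/2+jk}-\binom g{g/2+1+jk}\biggr].
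\end{split}
\]
By the reflection principle, this counts Dyck paths with $g$ steps and height at most $k-2$. The proof of Theorem~\ref{linear} is complete. \qed

\medskip
\noindent{\bf NB:} The integer $I(0)$ is the number of line bundles with pushforward $\OO^2\oplus F$, a count also covered by \cite[Thm.~1.4]{LLV}. For example, a general tetragonal curve of genus $8$ has eight such pencils of degree $5$, and the row $q=1$ of its table ends with
\[
b_{r-5,1}=(r-5)(r-3)+8(r-5),\qquad b_{r-4,1}=r-4.
\]
For $k=2$, Theorem~\ref{linear} and \eqref{hilb} recover the hyperelliptic values $b_{p,2}=(g-d)\binom{r-1}{d}$. When $g=5$ and $d=4$, their agreement with Theorem~\ref{main} is the identity
\[
\binom{p+4}4=\binom{p+1}4+(p+1)\binom{p+1}2+\binom{p+2}2,
\]
whose three terms come from $j=0,1,2$.

\begin{thebibliography}{ACGH}
\small
\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, {\it Geometry of algebraic curves I}, Springer, 1985.
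\bibitem[BCK]{BCK} A.~Bertram, I.~Ciocan-Fontanine and B.~Kim, {\it Two proofs of a conjecture of Hori and Vafa}, Duke Math. J. {\bf 126} (2005).
\bibitem[B]{B} B.~Broer, {\it Line bundles on the cotangent bundle of the flag variety}, Invent. Math. {\bf 113} (1993).
\bibitem[D]{D} M.~Demazure, {\it A very simple proof of Bott's theorem}, Invent. Math. {\bf 33} (1976).
\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, {\it The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES {\bf 122} (2015).
\bibitem[E]{E} D.~Eisenbud, {\it Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[GHS]{GHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, {\it On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. {\bf 16} (2014).
\bibitem[G]{G} M.~Green, {\it Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. {\bf 19} (1984).
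\bibitem[K]{K} M.~Kemeny, {\it Projecting syzygies of curves}, Algebr. Geom. {\bf 7} (2020).
\bibitem[LLV]{LLV} E.~Larson, H.~Larson and I.~Vogt, {\it Global Brill--Noether theory over the Hurwitz space}, Geom. Topol. {\bf 29} (2025), 193--257.
\bibitem[La]{La} H.~Larson, {\it A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. {\bf 224} (2021), 767--790.
\bibitem[Lau]{Lau} G.~Laumon, {\it Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.
\bibitem[LLP]{LLP} J.~Lee, L.~Li and J.~Park, {\it Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.
\bibitem[Li]{Li} F.~Lin, {\it Resolving the singularities of splitting loci}, preprint, 2025.
\bibitem[MO]{MO} A.~Marian and D.~Oprea, {\it Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. {\bf 136} (2007).
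\bibitem[MV]{MV} I.~Mirkovi\'c and M.~Vybornov, {\it On quiver varieties and affine Grassmannians of type $A$}, C. R. Math. Acad. Sci. Paris {\bf 336} (2003).
\bibitem[OS]{OS} D.~Oprea and S.~Sinha, {\it Euler characteristics of tautological bundles over Quot schemes of curves}, Adv. Math. {\bf 418} (2023).
\bibitem[S]{S} F.-O.~Schreyer, {\it Syzygies of canonical curves and special linear series}, Math. Ann. {\bf 275} (1986).
\bibitem[V]{V} C.~Voisin, {\it Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. {\bf 4} (2002).
\end{thebibliography}
\end{document}
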